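\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Disjoint heavy subsets and fragmentation norms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\tHam}{\widetilde{\operatorname{Ham}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tphi}{\tilde{\varphi}}

\begin{document}

\begin{abstract}
Kawasaki and Orita showed that $N+1$ disjoint subsets, each superheavy for its own subadditive invariant, give a quasi-isometric copy of $\R^N$ in $\Ham(M)$ with a fragmentation norm.
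We give a short, self-contained proof.
All the subsets are heavy for the maximum of the invariants, and this reduces the lower bound to one chain of inequalities.
The argument needs weaker hypotheses than the original one, and it removes Lagrangian Floer theory from the application to surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and definition}

Let $(M,\omega)$ be a connected symplectic manifold, $\Ham(M)$ its group of compactly supported Hamiltonian diffeomorphisms, and $\cU$ an open covering of $M$.
Write $\cH(\cU)$ for the set of Hamiltonians that are compactly supported in some member of $\cU$.
The \textit{fragmentation norm} $\|\phi\|_{\cU}$ of $\phi\in\Ham(M)$ is the least $m\geq 0$ for which $\phi$ is a product of time-one maps
\[
	\phi=\varphi_{F_1}\cdots\varphi_{F_m},\qquad F_1,\ldots,F_m\in\cH(\cU).
\]
Such a product always exists by Banyaga's work \cite{Ba}, though we shall not need this fact.
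The Hamiltonian images of a non-empty open set $U$ form a covering $\cU_U$, whose norm is denoted by $\|\cdot\|_U$.

Spectral invariants were used to estimate fragmentation from below by Entov and Polterovich \cite{EP03}, by Burago, Ivanov, and Polterovich \cite{BIP}, and by Monzner, Vichery, and Zapolsky \cite{MVZ}.
Brandenbursky \cite{Br} and Brandenbursky--K\c{e}dra \cite{BK} obtained estimates from the fundamental group instead.
Building on \cite{EPP}, Kawasaki and Orita \cite{KO} found a general criterion for embedding $\R^N$ into $(\Ham(M),\|\cdot\|_U)$.
The purpose of this paper is to prove their criterion more simply.

\subsection{Principal results}

Fix $N\geq 1$.
For $r=(r_1,\ldots,r_N)\in\R^N$, put $r_0=0$ and
\[
	\osc(0,r)=\max_{0\leq i\leq N}r_i-\min_{0\leq i\leq N}r_i.
\]
This is a norm on $\R^N$.
We call $I\colon\R^N\to(\Ham(M),\|\cdot\|_{\cU})$ a \textit{quasi-flat} if it is an injective homomorphism and, for some $A>0$ and all $r$,
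\begin{equation}\label{eq:flat}
	A^{-1}\osc(0,r)\leq\|I(r)\|_{\cU}\leq A\bigl(\osc(0,r)+1\bigr).
\end{equation}
In the theorems below, $X_0,\ldots,X_N$ are pairwise disjoint closed subsets of $M$, and $X_1,\ldots,X_N$ are compact (which is automatic for closed $M$).
The remaining terms are defined in Section \ref{section:preliminaries}.
The main theorem of \cite{KO} reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{KO}}]\label{theorem:KO}
For each $i=0,\ldots,N$, suppose that $X_i$ is superheavy for a subadditive invariant $c_i$ which descends asymptotically to $\Ham(M)$, and that $U$ satisfies the normally bounded spectrum condition for $c_i$.
Then there is a quasi-flat $\R^N\to(\Ham(M),\|\cdot\|_U)$.
\end{theorem}

The estimate \eqref{eq:flat} is what \cite{KO} proves under the name ``bi-Lipschitz'', and the compactness of $X_1,\ldots,X_N$ is used there tacitly.
The statement would be false without the additive constant or without compactness; see Remarks \ref{remark:reading} and \ref{remark:compact}.

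We obtain Theorem \ref{theorem:KO} by applying the next result to $c=\max_i c_i$.
It involves just one invariant, and only half of the definition of superheaviness.

\begin{theorem}\label{theorem:heavy}
Suppose that $X_0,\ldots,X_N$ are all heavy for one subadditive invariant $c$, and that
\begin{enumerate}
	\item[(a)] for $f\in\tHam(M)$, the sum $\sigma_c(f)+\sigma_c(f^{-1})$ depends only on the image of $f$ in $\Ham(M)$;
	\item[(b)] there is $E>0$ with $c(\tphi_F)+c(\tphi_F^{-1})\leq E$ for all $F\in\cH(\cU)$.
\end{enumerate}
Then there is a quasi-flat $\R^N\to(\Ham(M),\|\cdot\|_{\cU})$.
\end{theorem}

The two variants of Theorem \ref{theorem:KO} that are proved separately in \cite{KO} follow as well.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{KO}}]\label{theorem:variants}
In Theorem \ref{theorem:KO}, the condition on $U$ may be replaced by either of the following.
\begin{enumerate}
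	\item[(i)] Each $c_i$ is a quasi-morphism, and $U$ satisfies the asymptotically vanishing spectrum condition for each $c_i$.
	\item[(ii)] The members of a covering $\cU$ satisfy the bounded spectrum condition for each $c_i$, with a common constant.
	The conclusion then concerns $\|\cdot\|_{\cU}$.
\end{enumerate}
\end{theorem}

The common constant in (ii) is automatic for finite coverings.
It is not mentioned in the statement in \cite{KO}, but the proof there uses it.

Let us compare the arguments.
The original proof of Theorem \ref{theorem:KO} computes the homogenizations $\sigma_{c_i}$ on fragments.
It then shows that they are partially quasi-additive by expanding powers into products of conjugates \cite[Propositions 3.10, 3.11 and Lemma 3.12]{KO}, and finally estimates the differences $\sigma_{c_i}-\sigma_{c_0}$.
None of these steps occurs here.
The closest earlier argument is the proof of (ii) in \cite[Section 5.3]{KO}.
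It already pairs $c_i(\tphi_F)$ with $c_0(\tphi_F^{-1})$ to cancel mean values, in order to estimate each $c_i-c_0$ from both sides on all powers of a product.
After passing to the maximum, there are no differences to estimate, and the trivial inequality $\sigma_c\leq c$ suffices.

This passage to the maximum, with the resulting one-sided argument, is our contribution.
The other ingredients have precedents.
The homomorphism $I$ is that of \cite{KO}.
Lemma \ref{lemma:flow} is Banyaga's partition of unity argument (cf.\ \cite[Lemma 4.1]{KO}), which becomes shorter for autonomous flows.
For the Oh--Schwarz invariant, $c(f)+c(f^{-1})$ is the spectral norm \cite{Sch,Oh}, and disjoint heavy sets are known to give quasi-isometric copies of $\R^N$ for that norm; see Feng and Zhang \cite[Theorem D]{FZ}.
Two disjoint meridians of the torus were already used with this single invariant in \cite{BIP}, by way of partial quasi-additivity.

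\section{Applications}

Theorem \ref{theorem:heavy} can be applied directly to the Oh--Schwarz invariant.
We give two examples, which are proved in Section \ref{section:corollaries} and play no role in the proofs of the theorems.
Let $\Sigma_g$ be a closed surface of genus $g\geq 1$ with an area form.

\subsection{Surfaces}

Kawasaki and Orita answered a question of Brandenbursky \cite[Remark 1.5]{Br} with the following result.
Their proof combines Hamiltonian and Lagrangian Floer theory, whereas ours needs only the former.

\begin{corollary}[{\cite[Corollary 2.6]{KO}}]\label{corollary:surface}
If $U\subset\Sigma_g$ is open and contractible, then for every $N$ there is a quasi-flat $\R^N\to(\Ham(\Sigma_g),\|\cdot\|_U)$.
\end{corollary}

\subsection{\texorpdfstring{$\CP^n\times\Sigma_g$}{CPn x Sigma}}

Restricted to $\mathbb{Z}\subset\R$, the case $N=1$ of the next result answers \cite[Problem 9.4]{KO} affirmatively.

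\begin{corollary}\label{corollary:product}
Let $U\subset\CP^n$ be a non-empty open set that some Hamiltonian diffeomorphism moves off the Clifford torus $L_C$.
Then for every $N$ there is a quasi-flat $\R^N\to(\Ham(\CP^n\times\Sigma_g),\|\cdot\|_{U\times\Sigma_g})$.
\end{corollary}

\section{Preliminaries}\label{section:preliminaries}

This section fixes notation and recalls the definitions used in \cite{KO}.

\subsection{Conventions and notation}

A \textit{Hamiltonian} is a compactly supported smooth function $H\colon[0,1]\times M\to\R$.
It generates an isotopy $\varphi_H^t$, with time-one map $\varphi_H$ and class $\tphi_H$ in the universal cover $\tHam(M)$.
We write $\langle H\rangle$ for the average of $H$ over $[0,1]\times M$ with respect to the symplectic volume (read as $0$ if the volume is infinite), and call $H$ \textit{normalized} if $\langle H\rangle=0$.
A reparametrization of time makes $H$ periodic, as in \cite{KO}, without changing $\tphi_H$, $\langle H\rangle$, or the support in $M$.

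By the chain rule,
\begin{equation}\label{eq:chain}
	(\varphi_G^s)^{-1}\varphi_H^s\quad\text{is generated by}\quad(H_s-G_s)\circ\varphi_G^s.
\end{equation}
In particular, $\tphi_F^{-1}=\tphi_{\bar F}$ with $\bar F_s=-F_s\circ\varphi_F^s$.
We have $\langle\bar F\rangle=-\langle F\rangle$, and $\bar F\in\cH(\cU)$ whenever $F\in\cH(\cU)$.

\subsection{Subadditive invariants and heaviness}

A \textit{subadditive invariant} is a function $c\colon\tHam(M)\to\R$ with $c(fg)\leq c(f)+c(g)$ for all $f,g$.
Its homogenization exists by Fekete's lemma and satisfies
\begin{equation}\label{eq:sigma}
	\sigma_c(f):=\lim_{k\to\infty}\frac{c(f^k)}{k}\leq c(f),\qquad\sigma_c(1)=0.
\end{equation}
The invariant $c$ \textit{descends asymptotically to $\Ham(M)$} if $\sigma_c(f)$ depends only on the image of $f$ in $\Ham(M)$.
It is a \textit{quasi-morphism} if there is $D\geq 0$ with $c(fg)\geq c(f)+c(g)-D$ for all $f,g$.

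\begin{definition}[cf.\ \cite{EP09}]
A closed set $X\subset M$ is \textit{superheavy} for $c$ if every normalized Hamiltonian $H$ satisfies
\[
	\inf_{[0,1]\times X}H\leq\sigma_c(\tphi_H)\leq\sup_{[0,1]\times X}H.
\]
It is \textit{heavy} for $c$ if the left inequality holds for every normalized time-independent $H$.
In either case $X$ is non-empty.
\end{definition}

\subsection{Spectrum conditions}

\begin{definition}
An open set $U$ satisfies the \textit{bounded spectrum condition} for $c$ if, for some $K>0$,
\begin{equation}\label{eq:bounded}
	c(\tphi_F)+\langle F\rangle\leq K
\end{equation}
for all $F$ supported in $U$.
It satisfies the \textit{normally bounded spectrum condition} if \eqref{eq:bounded} holds, with one $K$, for all $F\in\cH(\cU_U)$.
It satisfies the \textit{asymptotically vanishing spectrum condition} if $\sigma_c(\tphi_F)+\langle F\rangle=0$ for all $F$ supported in $U$.
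\end{definition}

If $g\in\tHam(M)$ lifts $\psi$, then $g^{-1}\tphi_Fg=\tphi_{F\circ\psi}$.
So the normally bounded condition says equivalently that $c(g^{-1}\tphi_Fg)+\langle F\rangle\leq K$ for all $g$ and all $F$ supported in $U$.

\section{Fragmentation of autonomous flows}

The upper bound in \eqref{eq:flat} comes from the following lemma.

\begin{lemma}\label{lemma:flow}
For every $H\in C_c^\infty(M)$ there is $A>0$ such that $\|\varphi_H^t\|_{\cU}\leq A(\lvert t\rvert+1)$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Since $\varphi_H^t=(\varphi_H^{t/k})^k$, it suffices to show that $\|\varphi_H^t\|_{\cU}$ is bounded for $t$ near $0$.
By a partition of unity, $H$ is a finite sum of functions, each compactly supported in a member of $\cU$.
We start from $0$ and add them one at a time.
Let $G\in C_c^\infty(M)$ and $F\in C_c^\infty(V)$ with $V\in\cU$.
By \eqref{eq:chain}, $\varphi_G^{-t}\varphi_{G+F}^t$ is the time-one map of the Hamiltonian $tF\circ\varphi_G^{st}$, $s\in[0,1]$.
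For small $\lvert t\rvert$ this Hamiltonian is supported in $V$, because $\supp F$ is compact.
Hence $\|\varphi_{G+F}^t\|_{\cU}\leq\|\varphi_G^t\|_{\cU}+1$ for $t$ near $0$.
\end{proof}

\section{Proof of the principal theorems}

\subsection{Proof of Theorem \ref{theorem:heavy}}

\begin{proof}
Take pairwise disjoint open sets $W_i\supset X_i$, $0\leq i\leq N$.
For $i\geq 1$, take $H_i\in C_c^\infty(W_i)$ equal to $1$ on $X_i$.
Normalize it by adding a multiple of a bump function in $W_i\setminus X_i$, which is non-empty because $M$ is connected.
Put
\[
	H_r=r_1H_1+\cdots+r_NH_N,\qquad I(r)=\varphi_{H_r}.
\]
The supports of the $H_i$ are disjoint, so $I(r)=\varphi_{H_1}^{r_1}\cdots\varphi_{H_N}^{r_N}$ and $I$ is a homomorphism.
Lemma \ref{lemma:flow} gives the upper bound in \eqref{eq:flat}.

Now let $I(r)=\varphi_{F_1}\cdots\varphi_{F_m}$ with $m\geq 0$ and $F_k\in\cH(\cU)$, and put $f=\tphi_{F_1}\cdots\tphi_{F_m}$.
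The normalized functions $\pm H_r$ generate $\tphi_{H_r}^{\pm1}$ and equal $\pm r_i$ on $X_i$ for $0\leq i\leq N$.
Therefore
\begin{align*}
	\osc(0,r)&\leq\sigma_c(\tphi_{H_r})+\sigma_c(\tphi_{H_r}^{-1})&&\text{by heaviness}\\
	&=\sigma_c(f)+\sigma_c(f^{-1})&&\text{by (a)}\\
	&\leq\sum_{k=1}^m\bigl(c(\tphi_{F_k})+c(\tphi_{F_k}^{-1})\bigr)&&\text{by \eqref{eq:sigma} and subadditivity}\\
	&\leq mE&&\text{by (b).}
\end{align*}
Thus $\|I(r)\|_{\cU}\geq E^{-1}\osc(0,r)$, which also shows that $I$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:KO}}\label{subsection:max}

\begin{proof}
Let $c=\max_i c_i$ and $\cU=\cU_U$.
Since $c_i(fg)\leq c(f)+c(g)$ for every $i$, the function $c$ is subadditive.
A finite maximum commutes with limits, so $\sigma_c=\max_i\sigma_{c_i}$.
Hence every $X_i$ is heavy for $c$, and (a) holds.
Moreover, $c$ satisfies \eqref{eq:bounded} on $\cH(\cU)$, with $K$ the largest of the constants of the $c_i$.
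Adding \eqref{eq:bounded} for $F$ and for $\bar F$ gives (b) with $E=2K$.
Now apply Theorem \ref{theorem:heavy}.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:variants}}\label{subsection:variants}

\begin{proof}
For (ii), repeat Section \ref{subsection:max} with the given covering.
For (i), let $c$ be one of the $c_i$, with constant $D$.
From $c(f^k)\geq kc(f)-(k-1)D$ we get $c\leq\sigma_c+D$.
Also $c(g^{-1})+c(g)\leq c(1)+D$.
So, for $F$ supported in $U$,
\[
	c(g^{-1}\tphi_Fg)+\langle F\rangle\leq\sigma_c(\tphi_F)+\langle F\rangle+c(1)+2D=c(1)+2D.
\]
This is the normally bounded spectrum condition, and Theorem \ref{theorem:KO} applies.
\end{proof}

The proofs of the theorems are now complete.
The next two remarks only justify the way we have stated them.

\begin{remark}\label{remark:reading}
An injective homomorphism has $\|I(r)\|_{\cU}\geq 1$ for all $r\neq 0$, so the additive constant in \eqref{eq:flat} is unavoidable.
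It can be dropped on $\mathbb{Z}^N$.

The statements in \cite{KO} are written with the seminorm $\osc(r_1,\ldots,r_N)$, which vanishes on the diagonal, while the lower bound proved there uses the norm $\sum_i\lvert r_i\rvert$, which is equivalent to ours.
The version with the seminorm also follows.
Let $G\neq 0$ be a radial bump function in a Darboux ball contained in $W_0$ and in a member of $\cU$.
Then $\|\varphi_G^t\|_{\cU}=1$ for all $t\neq 0$.
Hence $r\mapsto I(r_1-r_N,\ldots,r_{N-1}-r_N,0)\,\varphi_G^{r_N}$ is an injective homomorphism, and the norm of the image of $r$ is comparable to $\osc(r_1,\ldots,r_N)$ up to additive constants.
\end{remark}

\begin{remark}\label{remark:compact}
Compactness cannot be omitted when $M$ is open.
Let $M=U$ be the open unit disc, and let $c_0=c_1$ be the multiple $\tphi_H\mapsto-\langle H\rangle$ of the Calabi homomorphism.
Every non-compact closed set is superheavy, because each Hamiltonian vanishes somewhere on it.
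Two parallel chords therefore satisfy all the other hypotheses of Theorem \ref{theorem:KO}, yet $\|\cdot\|_U\leq 1$.
\end{remark}

\section{Proof of corollaries}\label{section:corollaries}

For a closed aspherical or spherically monotone manifold $M$, let $c^M$ be the Oh--Schwarz spectral invariant of the fundamental class, with $\mathbb{Z}/2$ coefficients \cite{Sch,Oh}.
It is subadditive and conjugation invariant, and $c^M(H):=c^M(\tphi_H)+\langle H\rangle$ is non-decreasing in $H$.
By conjugation invariance and the argument of Section \ref{subsection:max}, condition (b) holds for $\cU_U$ as soon as $c^M(F)$ is bounded above for $F$ supported in $U$.

\subsection{Proof of Corollary \ref{corollary:surface}}

We use two results from the paper of Humili\`ere, Le Roux, and Seyfaddini \cite[Proposition 6 and Section 3]{HLS}.
First, a closed subset of $\Sigma_g$ that lies in no disc is heavy for $c^{\Sigma_g}$.
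Second, if $F$ is supported in a disc, then $c^{\Sigma_g}(F)$ is at most the area of that disc.

\begin{proof}
Let $C_0,\ldots,C_N$ be disjoint parallel copies of a non-contractible circle.
They are heavy by the first result, and (b) holds by the second.
Condition (a) holds because $\Ham(\Sigma_g)$ is simply connected \cite[Section 7.2]{Po}.
Apply Theorem \ref{theorem:heavy}.
\end{proof}

\subsection{Proof of Corollary \ref{corollary:product}}

The manifold $M=\CP^n\times\Sigma_g$ is spherically monotone.
We use the following facts.
\begin{enumerate}
	\item[(F1)] $c^{\CP^n}$ is a quasi-morphism \cite[Theorem 3.1]{EP03}, and $L_C$ is superheavy for it \cite{BEP,EP09}.
	\item[(F2)] Products of heavy sets are heavy, and $c^M(G\circ\mathrm{pr}_1)=c^{\CP^n}(G)$ for $G\in C^\infty(\CP^n)$ \cite[Theorem 1.7 and Section 5]{EP09}.
	\item[(F3)] On a closed spherically monotone manifold, the restriction of $\sigma_{c^M}$ to $\pi_1(\Ham(M))$ is a homomorphism, namely a multiple of the mixed action--Maslov homomorphism \cite[Section 9.1]{EP09}.
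\end{enumerate}

\begin{proof}
Write $\sigma=\sigma_{c^M}$.
The disjoint sets $L_C\times C_i$ are heavy by (F1) and (F2).

Any $z\in\pi_1(\Ham(M))$ is central in $\tHam(M)$, so $\sigma((fz)^{\pm1})\leq\sigma(f^{\pm1})+\sigma(z^{\pm1})$.
By (F3), the sum $\sigma(f)+\sigma(f^{-1})$ does not increase when $f$ is multiplied by $z$.
The same is true of $z^{-1}$, which proves (a).

For (b), replacing $U$ by a Hamiltonian image does not change the norm, so we may assume that $U\cap L_C=\emptyset$.
If $F$ is supported in $U\times\Sigma_g$, then $F\leq G\circ\mathrm{pr}_1$ for some $G\in C_c^\infty(U)$.
Let $D$ be the constant of the quasi-morphism $c^{\CP^n}$.
Using (F2), the inequality $c\leq\sigma_c+D$ from Section \ref{subsection:variants}, and (F1), we get
\[
	c^M(F)\leq c^{\CP^n}(G)\leq\sigma_{c^{\CP^n}}(\tphi_G)+\langle G\rangle+D\leq\sup_{L_C}G+D=D.
\]
Apply Theorem \ref{theorem:heavy}.
\end{proof}

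\section{Problems}

Neither the argument above nor that of \cite{KO} settles the following question.

\begin{problem}
Does Theorem \ref{theorem:variants}\,(ii) hold for an infinite covering if the constant in \eqref{eq:bounded} is allowed to depend on the member of the covering?
\end{problem}

\end{document}
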